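\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{times}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Freiheitssatz for the density model of random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T.-H. Tsai proved that random groups with $m$ generators undergo a phase transition at density $d_r=\min\{\frac12,1-\log_{2m-1}(2r-1)\}$. Above $d_r$, any $r$ of the generators generate the group. Below $d_r$, every sufficiently small Stallings graph of rank at most $r$ generates an undistorted free subgroup.

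We give a short proof of this theorem, with a better bi-Lipschitz constant. It rests on a union bound for words and on the planar separator theorem. It uses no abstract van Kampen diagrams and no hyperbolic geometry.
\end{abstract}

\tableofcontents

\section{Introduction}

By Magnus' \textit{Freiheitssatz} \cite{Mag30}, a set of generators of a one-relator group is a free basis of a subgroup as soon as it omits a letter of the cyclically reduced relator. For a fixed number of long random relators more is true: G. Arzhantseva and A. Ol'shanskii \cite{AO96} showed that, with probability tending to one, all subgroups on fewer generators than the presentation are free. This paper concerns random presentations with exponentially many relators.

\subsection*{The density model of random groups}

Let $X=\{x_1,\dots,x_m\}$ with $m\geq2$. In the density model of M. Gromov \cite{Gro93}, the group $G_\ell(m,d)$ is presented on $X$ by about $(2m-1)^{d\ell}$ random relators of length at most $\ell$. We use the general, permutation invariant form of the model, recalled in Section \ref{sec random}. A property holds \textit{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $\ell\to\infty$.

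The group is a.a.s. hyperbolic for $d<1/2$ and collapses for $d>1/2$; see Gromov \cite{Gro93} and Y. Ollivier \cite{Oll04,Oll05}. In 2021, T.-H. Tsai \cite{Tsai21} located the densities at which the Freiheitssatz breaks down.

\subsection*{Main results}

We prove Tsai's theorem in its full form. The terminology on labeled graphs is given in Subsection \ref{sec Stallings}.

\begin{thmm}[\cite{Tsai21} Theorem 5.1]\label{intro thm}
Let $1\leq r\leq m-1$ and $d\in[0,1]$, and put
\[d_r=\min\left\{\frac12,\,1-\log_{2m-1}(2r-1)\right\}.\]
\begin{enumerate}
\item If $d>d_r$, then a.a.s. any $r$ elements of $X$ generate $G_\ell(m,d)$.
\item If $d<d_r$, then a.a.s. the following holds for all reduced $X$-labeled graphs $\Gamma$ with $b_1(\Gamma)\leq r$ and $|\Gamma|\leq\frac{d_r-d}{5}\ell$. The map $\widetilde\Gamma\to\Cay(G_\ell(m,d),X)$ is a $\frac{10}{d_r-d}$-bi-Lipschitz embedding, and the subgroups generated by $\Gamma$ are free of rank $b_1(\Gamma)$. In particular, $x_1,\dots,x_r$ are a.a.s. a free basis of a subgroup.
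\end{enumerate}
\end{thmm}

Our version, Theorem \ref{main}, has $\frac{1}{d_r-d}$ in place of $\frac{10}{d_r-d}$. It also shows that the free group on $x_1,\dots,x_r$ embeds isometrically when $d<d_r/2$.

The difficulty lies in the second assertion. The proof in \cite{Tsai21} introduces abstract distortion diagrams, sorts their letters into three types and counts their fillings. This controls diagrams of bounded area. The passage to all diagrams uses the hyperbolicity of $G_\ell(m,d)$, itself obtained from the local-global principle for isoperimetric inequalities, and then the local-global principle for quasi-geodesics.

Here the probabilistic estimate is about words only: a short list of distinct relators cannot be compressed much by copying earlier subwords or by reading subwords on $\Gamma$ (Lemma \ref{cost}). This gives an inequality for any set of faces with boundedly many sides in a reduced diagram, whether or not they form a disc. The planar separator theorem splits almost all faces of an arbitrary diagram into such sets, and we add up the inequalities. Apart from elementary facts, the only results quoted are van Kampen's lemma and the separator theorem of R. Lipton and R. Tarjan.

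Several ingredients come from earlier work. Lemmas \ref{Euler}, \ref{graphs} and \ref{discs} have counterparts in \cite{Tsai21}, and are proved again below. Ordering relators by multiplicity is Ollivier's device \cite{Oll04,Oll05}; our layers are a form of his summation by parts. Without the graph $\Gamma$, local inequalities for complexes other than discs were obtained by T. Odrzyg\'o\'zd\'z \cite{Odr21}, by D. Gruber and J. Mackay \cite{GM21} and by Tsai \cite{Tsai22}. Describing a subword by a pointer to an earlier copy is the idea of Lempel--Ziv compression \cite{ZL77}. Finally, we do not claim the idea of reducing planar diagrams to bounded ones by separators. We recall it from OpenAI's construction of zero divisors \cite{OAI26}, which concerns a different random model, although we have not checked that text. The bounded-pattern method of that construction, which also sorts repetitions by multiplicity, is developed in \cite{BLMM26}.

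\subsection*{Outline of the paper}

Section 2 contains the deterministic preliminaries, and Section 3 describes the model. Section 4 proves the estimate on words. In Section 5 we state an area inequality (Lemma \ref{area}), deduce the theorem from it, and then prove it.

\section{Preliminaries on group theory}

Put $q=2m-1$. In this section $G=\langle X|R\rangle$ is a presentation with cyclically reduced relators. For a word $u$ in $X^\pm$, let $|u|$ be its length and $\|u\|_G$ the least length of a word equal to $u$ in $G$. Note that \textit{a non-empty reduced word never coincides with its inverse}, as one sees from its middle letter or its two middle letters.

Graphs may have loops and multiple edges. We write $|\Gamma|$ for the number of undirected edges of $\Gamma$ and $b_1(\Gamma)$ for its first Betti number.

\begin{lem}\label{Euler}
Let $\Gamma$ be a finite connected graph with all degrees at least $2$, and let $b=b_1(\Gamma)$. Then all degrees are at most $2b$. Cutting $\Gamma$ at $t\geq1$ chosen vertices and at all vertices of degree at least $3$ divides it into at most $3(b-1)+t$ paths, called \textbf{arcs}.
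\end{lem}
\begin{proof}
The identity $\sum_v(\deg v-2)=2(b-1)$ bounds the degrees, and shows that at most $2(b-1)$ vertices have degree at least $3$. By the Euler characteristic, the number of arcs is $b-1$ plus the number of vertices at which we cut.
\end{proof}

\subsection{Stallings graphs}\label{sec Stallings}

An \textit{$X$-labeled graph} \cite{Sta83} is a finite connected graph $\Gamma$, with at least one edge, whose oriented edges carry letters of $X^\pm$, inverse edges carrying inverse letters. It is \textit{reduced} if it has no vertex of degree $1$ and the edges leaving any vertex carry distinct letters. A word is \textit{readable} on $\Gamma$ if it labels a path. Subwords and inverses of readable words are readable. The labels define a homomorphism $\pi_1(\Gamma)\to G$, and the conjugates of its image are the subgroups \textit{generated} by $\Gamma$.

If $\Gamma$ is reduced, the geodesics of its universal cover $\widetilde\Gamma$ are labeled by the reduced readable words. So the label-preserving map $\widetilde\Gamma\to\Cay(G,X)$ is a $\lambda$-bi-Lipschitz embedding exactly when
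\begin{equation}\label{bilip}
|u|\leq\lambda\|u\|_G\quad\text{for every reduced word $u$ readable on $\Gamma$.}
\end{equation}
Applied to reduced loops, \eqref{bilip} shows that $\pi_1(\Gamma)\to G$ is injective. The subgroups generated by $\Gamma$ are then free of rank $b_1(\Gamma)$.

\begin{nota}
Fix $1\leq r\leq m-1$ and $0<\gamma<1$. Let $\GG_\ell$ be the set of reduced $X$-labeled graphs with $b_1(\Gamma)\leq r$ and $|\Gamma|\leq\gamma\ell$, up to isomorphism. Put
\[c_r=\log_q(2r-1),\qquad c=1-d_r=\max\{1/2,c_r\}<1.\]
\end{nota}

\begin{lem}\label{graphs}
We have $|\GG_\ell|\leq q^{\gamma\ell+o(\ell)}$. At most $2\ell q^{cL}$ reduced words of length $L\geq1$ are readable on a given $\Gamma\in\GG_\ell$.
\end{lem}
\begin{proof}
By Lemma \ref{Euler} with $t=1$, a graph of $\GG_\ell$ consists of at most $3r$ arcs. There are boundedly many ways to join them, and at most $\ell^{3r}$ choices for their lengths. An arc of length $L$ carries one of at most $2q^L$ reduced words, so there are at most $2^{3r}q^{\gamma\ell}$ labelings.

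A path reading a reduced word does not backtrack. There are at most $2\ell$ choices for its first edge, and at most $2r-1\leq q^c$ for each further edge.
\end{proof}

\subsection{Van Kampen diagrams}

A \textit{van Kampen diagram} of $G$ is a finite, planar, simply connected $2$-complex $D$ with edges labeled by $X^\pm$. Each face is given a relator, a starting point and an orientation, such that its boundary path spells the relator. We write $|D|$ for the number of faces. The diagram is \textit{reduced} if two distinct faces with the same relator never have the same oriented edge at the same position of their boundary paths. It is a \textit{disc diagram} if its boundary path is a simple closed curve.

\begin{thm}[Van Kampen's lemma; \cite{LS77} Chapter V, \S\S1--2]\label{vK}
A non-empty cyclically reduced word that is trivial in $G$ is the boundary word of a reduced van Kampen diagram.
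\end{thm}

\begin{lem}\label{discs}
Let $\Gamma$ be a reduced $X$-labeled graph and let $\lambda\geq1$. Suppose that $|u|\leq\lambda|v|$ whenever $uv$ is the boundary word of a reduced disc diagram and $u$ is readable on $\Gamma$. Then \eqref{bilip} holds.
\end{lem}
\begin{proof}
Let $u$ be a shortest counterexample to \eqref{bilip}, and let $v$ be a shortest word with $uv=1$ in $G$. Thus $|u|>\lambda|v|$.

The loop $uv$ in $\Cay(G,X)$ visits no vertex twice. Indeed, $v$ is geodesic, and a proper non-empty subword of $u$ that is trivial in $G$ would be a shorter counterexample. If an inner vertex of $u$ lay on $v$, it would split $u$ as $u_1u_2$ with $\|u_1\|_G+\|u_2\|_G=|v|$, and minimality would give $|u|\leq\lambda|v|$.

Nor is $uv$ of the form $xx^{-1}$, since $u$ is reduced and longer than $v$. Hence $uv$ is cyclically reduced, and it bounds a reduced diagram by Theorem \ref{vK}. The boundary path of this diagram maps onto our loop, so it is a simple closed curve. This contradicts the hypothesis.
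\end{proof}

\subsection{Planar separators}

\begin{thm}[Lipton--Tarjan \cite{LT79}]\label{LT}
From any planar graph with $n$ vertices, one can delete at most $\sqrt{8n}$ vertices so that every remaining component has at most $2n/3$ vertices.
\end{thm}

We use the following standard consequence (see \cite{LT80}).

\begin{lem}\label{separator}
For every $\eps>0$ there is an integer $M$ with the following property. From any planar graph with $n$ vertices, one can delete at most $\eps n$ vertices so that every remaining component has at most $M$ vertices.
\end{lem}
\begin{proof}
As long as some component has $s>M$ vertices, apply Theorem \ref{LT} to it and charge $\sqrt{8/s}$ to each of its vertices. The total charge bounds the number of deleted vertices. The sizes $s$ at which a given vertex is charged exceed $M$, and each is at most $2/3$ of the previous one. So this vertex pays at most $\sqrt{8/M}\sum_{j\geq0}(2/3)^{j/2}<16/\sqrt M$. Take $M\geq(16/\eps)^2$.
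\end{proof}

\section{Random subsets and random groups}\label{sec random}

Let $B_\ell$ be the set of cyclically reduced words of length at most $\ell$, so that $|B_\ell|=q^{\ell+O(1)}$. A \textit{sequence of random groups at density $d$} is a sequence $G_\ell=G_\ell(m,d)=\langle X|R_\ell\rangle$, where $R_\ell$ is a random subset of $B_\ell$ such that:
\begin{itemize}
\item the law of $R_\ell$ is invariant under all permutations of $B_\ell$;
\item $\log_{|B_\ell|}|R_\ell|$ converges to $d$ in probability.
\end{itemize}
For every $\eps>0$, the ratio $p=|R_\ell|/|B_\ell|$ then a.a.s. satisfies
\begin{equation}\label{size}
q^{(d-1-\eps)\ell}\leq p\leq q^{(d-1+\eps)\ell}.
\end{equation}
We shall condition on a value of $|R_\ell|$ satisfying \eqref{size}, and our estimates will be uniform in this value. Under this conditioning $R_\ell$ is a uniform subset of the given size. So $k$ given distinct words all belong to $R_\ell$ with probability
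\begin{equation}\label{pik}
\pi_k=\prod_{i=0}^{k-1}\frac{|R_\ell|-i}{|B_\ell|-i}\leq p^k.
\end{equation}

The first assertion of the theorem needs only the following simple case of Gromov's intersection principle \cite{Gro93}.

\begin{lem}\label{hit}
Let $d>0$ and $k\in\{1,2\}$, and let $a>k(1-d)$. Let $\mathcal A_\ell$ be a family of at least $q^{a\ell-O(1)}$ pairwise disjoint $k$-element subsets of $B_\ell$. Then a.a.s. $R_\ell$ contains a member of $\mathcal A_\ell$.
\end{lem}
\begin{proof}
Condition as above, and let $Z$ be the number of members contained in $R_\ell$. From \eqref{pik} we get $\pi_{2k}\leq\pi_k^2$, hence $\Var Z\leq\Exp Z$. Chebyshev's inequality gives $\Prob(Z=0)\leq1/\Exp Z$. If $\eps$ is small and $\ell$ is large, then $|R_\ell|\geq2$, and $\Exp Z=|\mathcal A_\ell|\pi_k\geq|\mathcal A_\ell|p^k/2$ tends to infinity by \eqref{size}.
\end{proof}

\section{Parsings of relators}

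\begin{defi}
Let $w_1,\dots,w_k\in B_\ell$, and let $W=w_1\cdots w_k$ be their concatenation, without cancellation. A \textbf{parsing} of $(w_1,\dots,w_k)$ is a division of each $w_i$ into non-empty subwords, called \textbf{blocks}. A block $z$ is \textbf{old} if $z$ or $z^{-1}$ has an occurrence in $W$ that starts strictly before the block does.

Given $\Gamma\in\GG_\ell$, the \textbf{cost} of a block $z$ is
\[\begin{cases}
0&\text{if $z$ is old},\\
c|z|&\text{if $z$ is not old and is readable on $\Gamma$},\\
|z|&\text{otherwise}.
\end{cases}\]
The cost of a parsing is the sum of the costs of its blocks.
\end{defi}

The next lemma is the only probabilistic step in the proof of the second assertion.

\begin{lem}\label{cost}
Let $\beta>d+\gamma$ and let $K\geq1$ be an integer. A.a.s., for every $\Gamma\in\GG_\ell$ and all distinct $w_1,\dots,w_k\in R_\ell$, every parsing of $(w_1,\dots,w_k)$ with at most $K$ blocks costs at least $(1-\beta)k\ell$.
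\end{lem}
\begin{proof}
The \textit{pattern} of a parsing records $k$, the lengths of the successive blocks of each $w_i$, and which of the three cases applies to each block. Since $1\leq k\leq K$, the number of patterns is at most polynomial in $\ell$. The pattern determines the cost.

Fix $\Gamma$ and a pattern of cost $C$, and choose the blocks from left to right. We claim that a block of cost $s$ can be chosen in at most $2K\ell q^s$ ways. In the second case this is Lemma \ref{graphs}. In the third case it holds because there are at most $2q^s$ reduced words of length $s$.

An old block $z$ is determined by the preceding letters, the starting position of an earlier occurrence of $z^{\pm1}$, and the sign. Indeed, an earlier occurrence of $z$ can be copied letter by letter, even if it overlaps the block. An earlier occurrence of $z^{-1}$ cannot overlap the block: the overlap would be both a suffix of $z^{-1}$ and a prefix of $z$, hence a non-empty reduced word equal to its inverse. So there are at most $2K\ell$ choices, as claimed.

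Thus at most $(2K\ell)^Kq^C$ sequences $(w_1,\dots,w_k)$ have a parsing with this pattern. Let $\eps=(\beta-d-\gamma)/2$, and suppose that $C<(1-\beta)k\ell$. By \eqref{size} and \eqref{pik}, the probability that one of these sequences consists of distinct relators is at most
\[(2K\ell)^Kq^{(1-\beta)k\ell}q^{(d-1+\eps)k\ell}=(2K\ell)^Kq^{-(\gamma+\eps)k\ell}\leq(2K\ell)^Kq^{-(\gamma+\eps)\ell}.\]
The sum over these patterns and over the at most $q^{\gamma\ell+o(\ell)}$ graphs tends to $0$.
\end{proof}

\section{Freiheitssatz for random groups}

\subsection{The phase transition}

\begin{thm}\label{main}
Let $1\leq r\leq m-1$, and let $(G_\ell)$ be a sequence of random groups at density $d\in[0,1]$.
\begin{enumerate}
\item If $d>d_r$, then a.a.s. any $r$ elements of $X$ generate $G_\ell$.
\item Suppose that $\gamma>0$ and $d+\gamma<\theta<d_r$, and put
\[\lambda=\max\left\{1,\frac{\theta}{d_r-\theta}\right\}.\]
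Then a.a.s., for every $\Gamma\in\GG_\ell$, the map $\widetilde\Gamma\to\Cay(G_\ell,X)$ is a $\lambda$-bi-Lipschitz embedding, and the subgroups generated by $\Gamma$ are free of rank $b_1(\Gamma)$.
\end{enumerate}
\end{thm}

Theorem \ref{intro thm} is the case $\gamma=\frac{d_r-d}{5}$, $\theta=\frac{d_r+d}{2}$, where $\lambda=\frac{d_r+d}{d_r-d}\leq\frac{1}{d_r-d}$. For its last sentence, take for $\Gamma$ the rose with petals $x_1,\dots,x_r$. The range of $\gamma$ above is the one indicated in \cite{Tsai21} Remark 5.7.

\begin{proof}[Proof of Theorem \ref{main}.1]
By symmetry, it suffices to show for each $i>r$ that a.a.s. $x_i\in\langle x_1,\dots,x_r\rangle$. We have $d>1-c_r$ or $d>1/2$.

If $d>1-c_r$, apply Lemma \ref{hit} with $k=1$ and $a=c_r$ to the singletons $\{x_iw\}$, where $w$ is a reduced word of length $\ell-1$ in $x_1^\pm,\dots,x_r^\pm$. A.a.s. one of these words is a relator, and then $x_i=w^{-1}$ in $G_\ell$.

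If $d>1/2$, apply it with $k=2$ and $a=1$ to the pairs $\{x_1w,x_iw\}$, where $w$ is a reduced word of length $\ell-1$ that neither begins nor ends with $x_1^{-1}$ or $x_i^{-1}$. There are at least $q^{\ell-3}$ such words. A.a.s. one of these pairs consists of relators, and then $x_i=x_1$ in $G_\ell$.
\end{proof}

The second assertion follows from an inequality that holds for diagrams of every size.

\begin{lem}[Area inequality]\label{area}
Let $d+\gamma<\theta<d_r$. A.a.s., every reduced disc diagram $D$ of $G_\ell$ with boundary word $uv$, where $u$ is readable on some $\Gamma\in\GG_\ell$, satisfies
\[(d_r-\theta)\,\ell|D|\leq d_r|v|.\tag{$\star$}\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}.2 from Lemma \ref{area}]
Every boundary edge of a disc diagram lies on a face, so $|u|+|v|\leq\ell|D|$. Hence $(\star)$ gives $(d_r-\theta)|u|\leq\theta|v|$, and so $|u|\leq\lambda|v|$. Lemma \ref{discs} now yields \eqref{bilip} for every $\Gamma\in\GG_\ell$.
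\end{proof}

\subsection{Proof of the area inequality}

Choose $\eps>0$ such that $\beta=\theta-\eps>d+\gamma$. Let $M$ be given by Lemma \ref{separator} for $\eps/2$, and let $K=\lceil16M/\eps\rceil$. We assume the conclusion of Lemma \ref{cost} for $\beta$ and $K$. The rest of the argument is deterministic.

Let $D,u,v,\Gamma$ be as in Lemma \ref{area}, and let $n=|D|$. The $1$-skeleton of $D$ has first Betti number $n$. It has no vertex of degree $1$, because the relators are cyclically reduced. Cut it into arcs at the vertices of degree at least $3$, the starting points of the faces and the endpoints of $u$. By Lemma \ref{Euler}, there are at most $3(n-1)+(n+2)<4n$ arcs.

The boundary path of each face is a concatenation of arcs, which we call the \textit{sides} of the face. An interior arc gives two sides and a boundary arc gives one, so there are fewer than $8n$ sides in all.

Give weight $c$ to the edges of $u$ and weight $1$ to all other edges of $D$. For a set $Y$ of faces, let $\omega(Y)$ be the total weight of the edges that lie on at least one face of $Y$.

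\medskip
\noindent\textbf{Step 1:} \textit{If the faces of $Y$ have at most $K$ sides in total, then $\omega(Y)\geq(1-\beta)\ell|Y|$.}

Let $w_1,\dots,w_k$ be the distinct relators of the faces of $Y$, listed so that their multiplicities satisfy $\alpha_1\geq\dots\geq\alpha_k$. Number the faces of $Y$ with relator $w_i$ from $1$ to $\alpha_i$, and let the $t$-th \textit{layer} consist of the faces numbered $t$. Because the multiplicities are non-increasing, this layer carries an initial segment $w_1,\dots,w_{k_t}$ of the list, each relator once. Its sides form a parsing of $(w_1,\dots,w_{k_t})$ with at most $K$ blocks, which costs at least $(1-\beta)k_t\ell$.

Each side of a face of $Y$ is a block of exactly one of these parsings, and so receives a cost. Since $\sum_tk_t=|Y|$, the total cost of the sides is at least $(1-\beta)\ell|Y|$. We show that it is at most $\omega(Y)$.

A side costs at most the weight of its arc, because a side lying on $u$ is readable on $\Gamma$. It remains to check that if an arc gives two sides of faces of $Y$, then one of them costs $0$. These sides spell a word $z$ and the word $z$ or $z^{-1}$, and each has a starting position in $W=w_1\cdots w_k$.

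The two positions are different. Otherwise the sides would occupy the same place in two distinct faces with the same relator. If they ran along the arc in the same direction, $D$ would not be reduced. If they ran in opposite directions, we would have $z=z^{-1}$.

So the later of the two sides is old in $W$. The word $w_1\cdots w_{k_t}$ of its layer is a prefix of $W$, and therefore contains the earlier occurrence too. Hence this side is old in its own parsing, and costs $0$.

\medskip
\noindent\textbf{Step 2:} \textit{If $D$ has $I$ interior edges, then $I+c|u|+|v|\geq(1-\theta)\ell n$.}

Discard the faces with more than $16/\eps$ sides. There are at most $\eps n/2$ of them. The other faces are the vertices of a planar graph, in which two faces are adjacent when they share an edge. By Lemma \ref{separator}, after discarding at most $\eps n/2$ further faces, the components $Y_1,Y_2,\dots$ of this graph have at most $M$ faces each. Each $Y_j$ then has at most $K$ sides, and no edge of $D$ lies on two different $Y_j$. By Step 1,
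\[I+c|u|+|v|\geq\sum_j\omega(Y_j)\geq(1-\beta)\ell\,(1-\eps)n\geq(1-\theta)\ell n.\]

\noindent\textbf{Step 3:} \textit{Proof of $(\star)$.}

Adding the perimeters of the faces gives $2I+|u|+|v|\leq\ell n$. Since $c\geq1/2$, Step 2 gives
\[(1-\theta)\ell n\leq c\,(2I+|u|+|v|)+(1-c)|v|\leq c\ell n+(1-c)|v|.\]
As $1-c=d_r$, this is $(\star)$. Lemma \ref{area} and Theorem \ref{main} are proved.\qed

\begin{rem}
Take $r=1$ and $u$ empty in Lemma \ref{area}. For $d<\theta<1/2$, we find that a.a.s. every reduced disc diagram satisfies $|\partial D|\geq(1-2\theta)\ell|D|$. This is the sharp isoperimetric inequality of Gromov and Ollivier \cite{Gro93,Oll07}. It is an input to the proof in \cite{Tsai21}, and a special case of the argument here.
\end{rem}

\begin{rem}
For the rose on $x_1,\dots,x_r$, the number $\gamma$ can be taken arbitrarily small. So the embedding is a.a.s. isometric when $d<d_r/2$. When $d_r/2\leq d<d_r$, it is a.a.s. $\lambda$-bi-Lipschitz for every $\lambda>\frac{d}{d_r-d}$.

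If $d_r=1-c_r$, this constant cannot be lowered. Indeed, let $0<\tau<d/d_r$. At least $q^{(1-\tau d_r)\ell-O(1)}$ cyclically reduced words of length $\ell$ begin with a word $u$ of length $\lceil\tau\ell\rceil$ in $x_1^\pm,\dots,x_r^\pm$. By Lemma \ref{hit}, a.a.s. one of them is a relator, and then $|u|\geq\frac{\tau}{1-\tau}\|u\|_{G_\ell}$. The factor $\frac{\tau}{1-\tau}$ tends to $\frac{d}{d_r-d}$ as $\tau\to d/d_r$.
\end{rem}

\begin{thebibliography}{BLMM26}

\bibitem[AO96]{AO96} G. Arzhantseva and A. Ol'shanskii, \textit{The class of groups all of whose subgroups with lesser number of generators are free is generic}, Mat. Zametki 59 (1996), 489--496.

\bibitem[BLMM26]{BLMM26} E. Bunina, W. Lee, A. Miasnikov and K. Muliarchyk, \textit{Hyperbolicity and zero divisors in random graphical groups}, arXiv:2611.30651.

\bibitem[GM21]{GM21} D. Gruber and J. Mackay, \textit{Random triangular Burnside groups}, Israel J. Math. 244 (2021).

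\bibitem[Gro93]{Gro93} M. Gromov, \textit{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993, Section 9.B.

\bibitem[LS77]{LS77} R. Lyndon and P. Schupp, \textit{Combinatorial group theory}, Springer, 1977.

\bibitem[LT79]{LT79} R. Lipton and R. Tarjan, \textit{A separator theorem for planar graphs}, SIAM J. Appl. Math. 36 (1979), 177--189.

\bibitem[LT80]{LT80} R. Lipton and R. Tarjan, \textit{Applications of a planar separator theorem}, SIAM J. Comput. 9 (1980), 615--627.

\bibitem[Mag30]{Mag30} W. Magnus, \textit{\"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz)}, J. Reine Angew. Math. 163 (1930), 141--165.

\bibitem[OAI26]{OAI26} OpenAI, \textit{A torsion-free group algebra with zero divisors}, preprint, 2026, github.com/openai/math.

\bibitem[Odr21]{Odr21} T. Odrzyg\'o\'zd\'z, \textit{Nonplanar isoperimetric inequality for random groups}, arXiv:2104.13903.

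\bibitem[Oll04]{Oll04} Y. Ollivier, \textit{Sharp phase transition theorems for hyperbolicity of random groups}, Geom. Funct. Anal. 14 (2004), 595--679.

\bibitem[Oll05]{Oll05} Y. Ollivier, \textit{A January 2005 invitation to random groups}, Ensaios Matem\'aticos 10, 2005.

\bibitem[Oll07]{Oll07} Y. Ollivier, \textit{Some small cancellation properties of random groups}, Internat. J. Algebra Comput. 17 (2007), 37--51.

\bibitem[Sta83]{Sta83} J. Stallings, \textit{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem[Tsai21]{Tsai21} T.-H. Tsai, \textit{Freiheitssatz and phase transition for the density model of random groups}, arXiv:2111.08958.

\bibitem[Tsai22]{Tsai22} T.-H. Tsai, \textit{Phase transition for the existence of van Kampen 2-complexes in random groups}, arXiv:2210.08234.

\bibitem[ZL77]{ZL77} J. Ziv and A. Lempel, \textit{A universal algorithm for sequential data compression}, IEEE Trans. Inform. Theory 23 (1977), 337--343.

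\end{thebibliography}

\end{document}
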